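# Sharp percolation transitions for attractive spin systems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run an attractive finite-range spin system for a fixed time, starting from i.i.d. spins of density $\rho$. We prove that the percolation transition in $\rho$ is sharp on both sides of the critical point, on every infinite transitive graph. On $\mathbb Z^d$, $d\ge2$, we also determine the exponential order of the tails of finite supercritical clusters and prove percolation in slabs. For Ising Glauber dynamics, sharpness was known only in the plane, and with subexponential bounds.

## 1. Introduction

### The model

Let $G=(V,E)$ be an infinite, connected, locally finite graph with a transitive group $\Gamma$ of automorphisms, and fix $o\in V$. Write $B_r(A)$ for the set of sites within distance $r$ of $A$, and $|B_r|=|B_r(o)|$. We identify a configuration in $\{0,1\}^V$ with its set of *open* sites, those of spin $1$.

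A *rule* is a $\Gamma$-equivariant family of nondecreasing functions $p_x:\{0,1\}^V\to[0,1]$, where $p_x$ depends only on the spins in $B_R(x)$ for some $R\ge1$. Each site $x$ rings at rate one. Its spin then becomes $1$ with probability $p_x$, evaluated at the current configuration, and $0$ otherwise.

Up to a time change, this covers all invariant attractive finite-range spin systems, including the voter model, the contact process and majority dynamics. Ising Glauber dynamics at inverse temperature $\beta\in[0,\infty]$ is the case
$$p_x(\sigma)=\tfrac12+\tfrac12\tanh\Big(\beta\sum_{y\sim x}(2\sigma_y-1)\Big),\qquad \infty\cdot0=0 .$$

Start from i.i.d. Bernoulli($\rho$) spins. Let $\sigma$ be the configuration at a fixed time $\tau<\infty$, let $\mu_\rho$ be its law, and let $\mathcal C$ be the open cluster of $o$. Put
$$\theta(\rho)=\mu_\rho(|\mathcal C|=\infty),\qquad \rho_c=\inf\big(\{\rho:\theta(\rho)>0\}\cup\{1\}\big).$$
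On $\mathbb Z^d$, let $\Lambda_n=\{\|x\|_\infty\le n\}$ and $\partial\Lambda_n=\{\|x\|_\infty=n\}$, and measure diameters in the sup norm.

### Previous results

To my knowledge, the best previous result for this model is the main theorem of Alves, Amir, Baldasso and Teixeira [1].

**Theorem A ([1]).** *Consider Glauber dynamics on $\mathbb Z^2$, and suppose that $\rho_c\in(0,1)$. Then $\theta$ is continuous, and $\mu_{\rho_c}(\Lambda_n\leftrightarrow\partial\Lambda_{2n})$ is bounded away from $0$ and $1$. For every $\epsilon>0$, the probability $\mu_\rho(\Lambda_n\leftrightarrow\partial\Lambda_{2n})$ is at most $e^{-cn/\log^\epsilon n}$ if $\rho<\rho_c$, and at least $1-e^{-cn/\log^\epsilon n}$ if $\rho>\rho_c$.*

The authors ask for true exponential decay and for results in dimensions $d\ge3$ [1, Section 8, Problems 1 and 8]. They also ask whether $\rho_c$ is continuous in $\tau$.

For planar majority dynamics, sharpness was proved in [2] and continuity of $\rho_c$ in [3]. Subcritical sharpness in all dimensions is known for monotonic measures such as the random-cluster model [9], and for certain models with short-range dependence [14]. These results do not cover $\mu_\rho$, which has unbounded range of dependence and need not satisfy the FKG lattice condition. For *independent* percolation, supercritical sharpness goes back to Grimmett and Marstrand [12] on $\mathbb Z^d$. It was recently proved on all transitive graphs by Diskin, Easo, Radhakrishnan, Sudakov and Tassion [7].

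### New results

For a finite set $A$, let $\Phi(A)$ be the least size of a set of sites that meets every infinite self-avoiding path starting in $A$. Constants $c,C\in(0,\infty)$ may depend on the graph, the rule, $\tau$ and $\rho$.

**Theorem 1.** *For every $G$, every rule and every $\tau$, the following hold.*

1. *If $\rho<\rho_c$, then $\mu_\rho(|\mathcal C|\ge n)\le Ce^{-cn}$ for all $n$.*
2. *If $\rho_c>0$, then $\theta(\rho)\ge c(\rho-\rho_c)$ for all $\rho>\rho_c$, with $c$ independent of $\rho$.*
3. *If $\rho>\rho_c$, then $\mu_\rho(A\not\leftrightarrow\infty)\le Ce^{-c\Phi(A)}$ for all finite $A\subset V$.*
4. *For a fixed rule, $|\rho_c(\tau)-\rho_c(\tau')|\le|e^\tau-e^{\tau'}|$. For fixed $\tau$ and two rules $p,p'$, we have $|\rho_c(p)-\rho_c(p')|\le\tau e^\tau\|p-p'\|_\infty$.*

In particular, for Glauber dynamics $\rho_c$ is jointly continuous in $(\tau,\beta)\in[0,\infty)\times[0,\infty]$.

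**Theorem 2.** *Let $G=\mathbb Z^d$ with $d\ge2$, and let the rule be invariant under all lattice symmetries. The following estimates hold for all $n\geq1$.*

1. *If $0<\rho<\rho_c$, then*
$$e^{-Cn}\le\mu_\rho(\Lambda_n\leftrightarrow\partial\Lambda_{2n})\le Ce^{-cn}.$$
2. *If $\rho_c<\rho<1$, then*
$$e^{-Cn^{d-1}}\le\mu_\rho(\Lambda_n\not\leftrightarrow\partial\Lambda_{2n})\le Ce^{-cn^{d-1}},$$
$$e^{-Cn}\le\mu_\rho(n\le\operatorname{diam}\mathcal C<\infty)\le Ce^{-cn},$$
$$e^{-Cn^{(d-1)/d}}\le\mu_\rho(n\le|\mathcal C|<\infty)\le Ce^{-cn^{(d-1)/d}}.$$

*Moreover, $\theta$ is continuous on $[0,1]\setminus\{\rho_c\}$. If $d\ge3$ and $\rho>\rho_c$, then $\sigma$ percolates in some slab $\mathbb Z^2\times[-k,k]^{d-2}$.*

These bounds improve Theorem A already for Glauber dynamics on $\mathbb Z^2$.

I do not extend the assertions of Theorem A *at* $\rho_c$. In particular, whether $\theta(\rho_c)=0$ for $d\ge3$ remains open for these models. The recent solution for independent percolation (see [11, 16, 17]) uses a spatial Markov property that is not available here.

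### Method and credit

The new ingredient is elementary. The randomness attached to a site has a largest and a smallest value: the site starts open, or closed, and never rings. Both values have positive probability. This allows surgeries on single sites and on paths, in place of the surgery on spheres that confines [1] to the plane.

Section 3 combines this observation with the decision-tree method of [9, 18], in Hutchcroft's ghost-field form [15]. Section 4 compares $\mu_\rho$ with finitely dependent models, in the spirit of [8, 19]. Section 5 adapts the exploration of [7] to those models. Section 6 uses the merging argument of Benjamini and Tassion [5], as in [8, 20], and a weighted version of the pivotal comparison of Aizenman and Grimmett [4].

We use three published results.

- **(H)** Increasing events are positively correlated under $\mu_\rho$ (Harris [13]).
- **(GKR)** Suppose that a positively associated site percolation on $\mathbb Z^2$ is invariant and ergodic under each coordinate translation, and invariant under the axis reflections. If it percolates, then all closed $*$-clusters are almost surely finite [10]. Here $*$-neighbours are sites at sup-distance one.
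- **(B)** Let $H\subset\mathbb Z^d$ be finite and connected, with $d\ge2$. Let $\partial_eH$ be the set of sites outside $H$ that are adjacent to $H$ and connected to infinity outside $H$. Then $\partial_eH$ is $*$-connected [6, 21].

We write $\preceq$ for stochastic domination.

## 2. Freezing sites

Let $\omega_x=(i_x,\Pi_x)$, $x\in V$, be independent. Here $i_x$ is the initial spin, and $\Pi_x$ is an independent unit-intensity Poisson process on $[0,\tau]\times[0,1]$. For $(t,u)\in\Pi_x$, the site $x$ rings at time $t$ and its spin becomes $\mathbf 1\{u\le p_x(\sigma_{t-})\}$.

A *chain* of length $k\ge0$ from $y$ to $x$ is a sequence of distinct sites $y=x_0,\dots,x_k=x$ such that consecutive sites are within distance $R$, and $x_0,\dots,x_{k-1}$ ring at some times $t_0>\dots>t_{k-1}$. Put $b=|B_R|$. There are at most $b^k$ candidate sequences with a given first site, or with a given last site. For each of them,
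$$\mathbb P\big((x_0,\dots,x_k)\text{ is a chain}\big)\le\tau^k/k!.\tag{1}$$
Hence the set $D(y)$ of endpoints of chains from $y$ is almost surely finite.

The spin $\sigma_y$ is computed by recursion backwards in time. Erasing loops shows that this recursion reads $\omega_x$ only for $x\in D(y)$. This defines $\sigma=\sigma(\omega)$.

Let $\oplus=(1,\emptyset)$ and $\ominus=(0,\emptyset)$. These values of $\omega_x$ have probabilities $\rho e^{-\tau}$ and $(1-\rho)e^{-\tau}$. To *freeze* a set $S$ to $\oplus$ is to set $\omega_x=\oplus$ for all $x\in S$. Call the result $\omega^{S,\oplus}$, and define $\omega^{S,\ominus}$ likewise. Freezing can only shrink the sets $D(y)$.

**Lemma 3.** *The configuration $\sigma(\omega)$ is increasing in the initial spins. For every $S\subset V$,*
$$\sigma(\omega^{S,\ominus})\subset\sigma(\omega)\setminus S,\qquad \sigma(\omega)\cup S\subset\sigma(\omega^{S,\oplus}).$$
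*The same inclusions hold if $\sigma(\omega)$ is replaced by the outcome of any evolution that follows $\omega$ off $S$ and is arbitrary on $S$.*

*Proof.* On $S$ the spins are correctly ordered at all times. Off $S$ they start ordered and undergo the same monotone updates. Now use induction along the backward recursion. The same argument gives monotonicity in the initial spins. ∎

For finite $\Lambda$, let $\sigma^\Lambda$ be obtained by freezing $V\setminus\Lambda$ to $\ominus$. Then $\sigma^\Lambda\uparrow\sigma$ as $\Lambda\uparrow V$. For an increasing function $f$, put
$$g(\omega)=f(\sigma^\Lambda(\omega)),\qquad \nabla_xg(\omega)=g(\omega^{x,\oplus})-g(\omega^{x,\ominus}).$$
The quantity $\nabla_xg$ does not depend on $\omega_x$. By Lemma 3, it bounds the effect on $g$ of *any* change of $\omega_x$. Restricting Russo's formula to the event $\Pi_x=\emptyset$ gives
$$\partial_\rho\mathbb Eg=\sum_{x\in\Lambda}\mathbb E\big[g|_{i_x=1}-g|_{i_x=0}\big]\ge e^{-\tau}\sum_{x\in\Lambda}\mathbb E\nabla_xg.\tag{2}$$

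**Proof of Theorem 1(4).** In $\Lambda$ the dynamics is a finite Markov chain. Its generator, Lemma 3 and (2) give
$$|\partial_\tau\mathbb Eg|\le\sum_{x\in\Lambda}\mathbb E\big[f(\sigma^\Lambda\cup\{x\})-f(\sigma^\Lambda\setminus\{x\})\big]\le\sum_{x\in\Lambda}\mathbb E\nabla_xg\le e^\tau\partial_\rho\mathbb Eg.$$
Integrate and let $\Lambda\uparrow V$. We obtain $\mu_{\rho,\tau}\preceq\mu_{\rho',\tau'}$ whenever $\rho'=\rho+|e^\tau-e^{\tau'}|\le1$. This gives the first bound.

For the second, use the rule $(1-s)p+sp'$, with semigroup $P_t$. By Duhamel's formula,
$$|\partial_s\mathbb Eg|\le\|p-p'\|_\infty\int_0^\tau\sum_{x\in\Lambda}\mathbb E\big[P_{\tau-t}f(\sigma^\Lambda_t\cup\{x\})-P_{\tau-t}f(\sigma^\Lambda_t\setminus\{x\})\big]\,dt.$$
Each expectation is at most $\mathbb E\nabla_xg$, by the last sentence of Lemma 3. Thus $|\partial_s\mathbb Eg|\le\tau e^\tau\|p-p'\|_\infty\,\partial_\rho\mathbb Eg$, and we conclude in the same way. ∎

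## 3. The subcritical phase

We prove parts (1) and (2) of Theorem 1. Let
$$f_n(\rho)=\mu_\rho(|\mathcal C|\ge n),\qquad S_n=\sum_{k=0}^{n-1}f_k.$$
Fix $\rho_0>0$, suppose that $\rho\ge\rho_0$, and put $a=\rho_0e^{-\tau}$.

Work with $\sigma^\Lambda$, where $o\in\Lambda$. Let $\mathcal G$ be an independent set containing each site of $\Lambda$ independently with probability $1-e^{-1/n}$. For every $y$,
$$\mathbb P(y\leftrightarrow\mathcal G)\le\mathbb E\big[1-e^{-|\mathcal C|/n}\big]\le S_n/n.$$
Let $g$ indicate that the cluster of $o$ in $\sigma^\Lambda$ has at least $n$ sites, and let $h$ indicate that it meets $\mathcal G$. Then
$$\operatorname{Cov}(g,h)\ge(1-e^{-1}-S_n/n)\,\mathbb Eg.\tag{3}$$

Given $\mathcal G$, determine $h$ by exploring all clusters that meet $\mathcal G$. Evaluate $\sigma^\Lambda_y$ whenever $y\in\mathcal G$, or $y\in\Lambda$ is adjacent to a site already known to be connected to $\mathcal G$. Each evaluation uses the backward recursion. The two-function OSSS inequality [18] gives
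$$\operatorname{Cov}(g,h)\le\sum_{x\in\Lambda}\mathbb P(\omega_x\text{ is read})\,\mathbb E\nabla_xg.\tag{4}$$

Here is the proof of (4) in our setting. Condition on $\mathcal G$. Let $x_1,\dots,x_T$ be the sites read, and obtain $\omega^j$ from $\omega$ by resampling the coordinates $x_1,\dots,x_j$. Given the first $j$ values read, $\omega^j$ has the unconditional law of $\omega$. In particular, $\omega^T$ is independent of $h$. The covariance therefore equals
$$\mathbb E\big[h\,(g(\omega^0)-g(\omega^T))\big]\le\sum_j\mathbb E\big[\mathbf 1_{j\le T}\nabla_{x_j}g(\omega^{j-1})\big].$$
The first $j-1$ values read determine $\mathbf 1_{j\le T}$ and $x_j$. Averaging over $\mathcal G$, which is independent of $g$, gives (4).

If $\omega_x$ is read, there is a chain $\gamma\subset\Lambda$ from an evaluated site $y$ to $x$. By Lemma 3, $y\leftrightarrow\mathcal G$ in $\omega^{\gamma,\oplus}$. For a fixed sequence $\gamma$ of length $k$, this last event does not depend on $\omega|_\gamma$. It is thus independent of the event that $\gamma$ is a chain, and its probability is at most $a^{-k-1}\mathbb P(y\leftrightarrow\mathcal G)$. By (1),
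$$\mathbb P(\omega_x\text{ is read})\le\sum_{k\ge0}\frac{(b\tau)^k}{k!}\,a^{-k-1}\frac{S_n}n=\frac{e^{b\tau/a}}a\cdot\frac{S_n}n.$$
Together with (2), (3) and (4), this gives
$$\partial_\rho\mathbb Eg\ge c_0\Big(\frac n{2S_n}-1\Big)\mathbb Eg,\qquad c_0=ae^{-\tau-b\tau/a}\le1.$$
Integrate and let $\Lambda\uparrow V$. For $\rho_0\le\rho<\rho'\le1$ we obtain
$$f_n(\rho)\le\exp\Big[-c_0(\rho'-\rho)\Big(\frac n{2S_n(\rho')}-1\Big)\Big],\tag{5}$$
$$f_n(\rho')\ge c_0\int_\rho^{\rho'}\Big(\frac n{2S_n(u)}-1\Big)f_n(u)\,du.\tag{6}$$

We finish as in [9]. Let $\tilde\rho$ be the infimum of those $\rho$ for which $\limsup_n\log S_n(\rho)/\log n=1$, with $\tilde\rho=1$ if there are none.

Suppose that $0<\rho<\rho'<\rho''<\tilde\rho$. Then $S_n(\rho'')\le n^{1-\alpha}$ for some $\alpha>0$ and all large $n$. By (5), $\sum_nf_n(\rho')<\infty$. A second use of (5) shows that $f_n(\rho)$ decays exponentially. The case $\rho=0<\tilde\rho$ follows by monotonicity.

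Suppose instead that $\tilde\rho<\rho<\rho'$. Divide (6) by $n\log N$ and sum over $1\le n\le N$. We have
$$\sum_{n=1}^N\frac{f_n}{S_n}\ge\log S_{N+1},\qquad\frac1{\log N}\sum_{n=1}^N\frac{f_n}n\longrightarrow\theta.$$
By monotonicity in the density, it follows that $\theta(\rho')\ge c_0(\rho'-\rho)(\frac12-\theta(\rho'))$. Hence $\theta(\rho')\ge c_0(\rho'-\rho)/4$.

Thus $\tilde\rho=\rho_c$, which proves part (1). Taking $\rho_0=\rho_c$ and letting $\rho\downarrow\rho_c$ proves part (2). ∎

## 4. Comparison with finitely dependent models

Fix $\delta\in(0,\frac12]$ and cut $[0,\tau]$ into $m=\lceil1/\delta\rceil$ equal slots. Two distinct sites *collide* if they are within distance $R$ and ring in a common slot. Let $Z$ be a Bernoulli($\delta$) set independent of $\omega$. A site is *bad* if it lies in $Z$ or collides with some site.

Let $\sigma^+_\rho$ and $\sigma^-_\rho$ be the configurations obtained by freezing all bad sites to $\oplus$ and to $\ominus$, respectively. By Lemma 3, $\sigma_\rho^-\preceq\mu_\rho\preceq\sigma_\rho^+$. A small increase of density reverses the order.

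**Proposition 4.** *If $0<\rho<\rho'<1$, then $\sigma^+_\rho\preceq\sigma^-_{\rho'}$ for all small enough $\delta$.*

*Proof.* It suffices to work in a finite set $\Lambda$, with $\ominus$ outside, provided that the threshold for $\delta$ does not depend on $\Lambda$. Let $g=f(\sigma^\Lambda)$ with $f$ increasing.

Take independent variables $u_x$, equal to $\oplus$ with probability $s$ and to $\ominus$ otherwise. Put $\tilde\omega_x=u_x$ at bad sites and $\tilde\omega_x=\omega_x$ elsewhere. Let $F(r,s)=\mathbb Eg(\tilde\omega)$ at initial density $r\in[\rho,\rho']$. Badness does not depend on the initial spins, so
$$\partial_sF=\sum_x\mathbb E\big[\mathbf 1_{x\text{ bad}}\nabla_xg(\tilde\omega)\big],\qquad \partial_rF\ge\sum_xJ_x,$$
where $J_x=\mathbb E\big[\mathbf 1_{x\notin Z,\,\Pi_x=\emptyset}\nabla_xg(\tilde\omega)\big]$.

Fix $x$. Let $S\ni x$ be a possible value of the component of $x$ in the graph of collisions. There are at most $b^{2k}$ such sets of size $k$. Define an event $E_S$ as follows.

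- If $S=\{x\}$, then $E_S=\{x\in Z\}$.
- If $|S|\ge2$, then $E_S$ is the event that the collision graph restricted to $S$ is connected.

In both cases $E_S$ depends only on $(\omega,Z)$ in $S$. A given site collides with some other site with probability at most $q=b\tau^2\delta$. The set $S$ contains at least $|S|/b^2$ sites at mutual distances greater than $2R$. Hence $\mathbb P(E_S)\le q^{|S|/b^2}$ when $|S|\ge2$ and $q\le1$.

Define $\tilde\omega^S$ by first setting $\omega_y=u_y$ for $y\in S$ and then replacing the bad sites as before. It depends only on $u$ and on $(\omega,Z)$ outside $S$. If $x$ is bad with component $S$, then $E_S$ holds. Also $\tilde\omega=\tilde\omega^S$ in that case, because no site outside $S$ collides with a site of $S$. By independence,
$$\mathbb E\big[\mathbf 1_{x\text{ bad}}\nabla_xg(\tilde\omega)\big]\le\sum_S\mathbb P(E_S)\,\mathbb E\nabla_xg(\tilde\omega^S).$$

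Now consider the event that $y\notin Z$ and $\omega_y=u_y$ for all $y\in S$. Given $u$ and the data outside $S$, it has probability at least $a^{|S|}$, where $a=\frac12\min(\rho,1-\rho')e^{-\tau}$. On this event $\tilde\omega=\tilde\omega^S$, $x\notin Z$ and $\Pi_x=\emptyset$. Therefore $J_x\ge a^{|S|}\,\mathbb E\nabla_xg(\tilde\omega^S)$. It follows that
$$\partial_sF\le\kappa\,\partial_rF,\qquad\kappa=\frac\delta a+\sum_{k\ge2}\Big(\frac{b^2q^{1/b^2}}a\Big)^k.$$
For small $\delta$ we have $\kappa\le\rho'-\rho$. Then $F$ is nondecreasing along the segment from $(\rho,1)$ to $(\rho',0)$. ∎

A random set is *$L$-dependent* if its restrictions to any two sets at distance greater than $L$ are independent.

**Corollary 5.** *Let $0<\rho_0<\rho\le1$. There are $\delta\in(0,\frac12]$, an integer $L$ and an $L$-dependent random set $\eta$ such that, for an independent Bernoulli($\delta$) set $Z$,*
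$$\mu_{\rho_0}\preceq\eta\setminus Z,\qquad\eta\cup Z\preceq\mu_\rho.$$

*Proof.* Choose $\rho_0<\rho_1<\rho_2<\rho$. At density $\rho_1$, obtain $\eta$ by freezing only the colliding sites to $\ominus$. After this freezing, the ring times along any chain lie in distinct slots, so chains have length at most $m$. Thus $\eta_y$ depends only on $\omega$ in $B_{(m+1)R}(y)$.

For small $\delta$, Proposition 4 and Lemma 3 give
$$\mu_{\rho_0}\preceq\sigma^+_{\rho_0}\preceq\sigma^-_{\rho_1}\subset\eta\setminus Z,\qquad \eta\cup Z\subset\sigma^+_{\rho_1}\preceq\sigma^-_{\rho_2}\preceq\mu_\rho.\qquad∎$$

## 5. Disconnection in the supercritical phase

We prove Theorem 1(3). The strategy of seeds, midpoints and touches is that of [7]. To handle dependence, we leave a buffer around everything explored and cross it by sprinkling.

Fix $\rho_0\in(\rho_c,\rho)$ and put $\mu=\mu_{\rho_0}$. Take $\eta,\delta,L$ from Corollary 5, and let $M=L+1$. Write $Z=Z_1\cup Z_2$, where $Z_1=Z^0\cup Z^1\cup\dots\cup Z^{|B_M|}$, and the sets $Z^j$ and $Z_2$ are independent Bernoulli sets of a common density $\delta_1>0$.

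Let $T(A,t)$ be the event that at least $t$ sites of $B_{M+1}(A)$ lie in infinite clusters of
$$\xi_A=(\eta\setminus B_M(A))\cup(Z_1\setminus A).$$
This event is independent of the restriction of $(\eta,Z_1,Z_2)$ to $A$.

**Lemma 6.** *For every $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that $\mathbb P(T(A,t))\ge(1-\varepsilon)^t$ for all finite $A$ and all integers $1\le t\le c_\varepsilon\Phi(A)$.*

*Proof.* Choose $k$, $\alpha$, $r$ and $q$, in this order, so that
$$(1-\delta_1^M)^{k/|B_{2M}|}\le\frac\varepsilon4,\qquad\alpha=\frac{\varepsilon\delta^k}4,$$
$$\mu(B_r(o)\leftrightarrow\infty)\ge1-\alpha^2,\qquad\big(1-\delta_1^{|B_{r+M}|}\big)^q\le\frac\varepsilon4.$$
Such an $r$ exists because $\theta(\rho_0)>0$ and $\mu$ is ergodic, being a factor of an i.i.d. field. Put $c_\varepsilon=1/(2q|B_{2(r+M)}|)$ and $\hat A=B_M(A)$.

Fix a finite $\Lambda\supset B_{M+1}(A)$. Starting from $K=V\setminus\Lambda$, we grow a set $K$ while keeping two properties:

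- every site of $K\cap\Lambda$ is joined by a path in $\xi_A$ to a neighbour of $V\setminus\Lambda$;
- $\eta$ has been inspected only in $B_1(K)$.

A *touch* is a site of $K\cap B_{M+1}(A)$. While there are fewer than $t$ touches, we perform the step below. Given the past, it succeeds with probability at least $1-\varepsilon$, and success adds a touch. We stop at the first failure, so there are at most $t$ steps.

*Midpoints.* Let $\hat K=B_M(K)$ and $W=V\setminus(\hat A\cup\hat K)$. The set $W$ is finite and is at distance greater than $L$ from all sites where $\eta$ has been inspected. Given the past, $\eta\cap W$ therefore has its unconditional law.

For $X\in\{\hat A,\hat K\}$, say that $v$ *sees* $X$ if one of the following holds:

- $B_r(v)$ meets $X$;
- with $\mu$-probability at least $1-\alpha$, an open path in $W$ joins $B_r(v)$ to a neighbour of $X$.

Every site sees $\hat A$ or $\hat K$. Indeed, if $B_r(v)\subset W$, an infinite open path from $B_r(v)$ must leave $W$. By (H), the product of the two failure probabilities is at most $\alpha^2$.

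Call $v$ a *midpoint* if $v$ does not see $\hat A$ but has a neighbour $v'$ that does. All sites of $A$ see $\hat A$, and only finitely many sites do. Every infinite self-avoiding path from $A$ thus contains a midpoint, so there are at least $\Phi(A)$ midpoints. A midpoint $v$ sees $\hat K$, and the ball $B_{r+M}(v)$ is disjoint from $A$.

*Finding a seed.* Choose $q$ midpoints whose balls of radius $r+M$ contain no touch and are disjoint from each other and from all balls chosen earlier. This can be done greedily, since fewer than $2qt|B_{2(r+M)}|\le\Phi(A)$ centres are ever excluded.

With probability at least $1-\varepsilon/4$, one of these balls, say $Q=B_{r+M}(v)$, is contained in $Z^0$. Explore the union $Y$ of the clusters of $\eta\cap W$ that meet $Q$. The set $Q\cup Y$ is connected and contained in $\xi_A$.

*Finding a new touch.* We have $B_r(v')\subset Q$. If $B_r(v')$ meets $\hat A$, then $Q$ contains a site of $\hat A$, and this site is not in $K$ because $Q$ contains no touch. Otherwise, since $\mu\preceq\eta$, with probability at least $1-\alpha$ the set $Y$ contains a neighbour of $\hat A$. That site lies in $W$, hence not in $K$.

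*Attaching to $K$.* If $B_r(v)$ meets $\hat K$, then $Q$ already meets $K$. Otherwise let $N$ be the number of sites of $Y$ adjacent to $\hat K$. An independent Bernoulli($\delta$) set $Z'$ contains all of them with conditional probability $\delta^N$. In that case no path in $(\eta\setminus Z')\cap W$ joins $B_r(v)$ to a neighbour of $\hat K$. Since $\mu\preceq\eta\setminus Z'$ and $v$ sees $\hat K$, we get $\mathbb E\delta^N\le\alpha$. Hence $\mathbb P(N<k)\le\varepsilon/4$.

If $N\ge k$, choose at least $k/|B_{2M}|$ of these sites at mutual distances greater than $2M$. Join each to $K$ by a geodesic. The interiors of these geodesics have $M$ sites each, are disjoint, and avoid $A$.

Test all the interior sites, where a site passes its $j$-th test in the whole procedure if it belongs to $Z^j$. A site $z$ is tested at most once per step, and only if $B_M(z)$ meets that step's set $Y$. The sets $Y$ of different steps are disjoint. So $z$ is tested at most $|B_M|$ times, and every test uses a fresh variable. With probability at least $1-\varepsilon/4$, all interior sites of some geodesic pass.

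If all parts succeed, add $Q$, $Y$ and the geodesic, if one was needed, to $K$. Both properties of $K$ are preserved. The failure probability is at most $3\varepsilon/4+\alpha\le\varepsilon$.

We therefore obtain $t$ touches with probability at least $(1-\varepsilon)^t$. Letting $\Lambda\uparrow V$ proves the lemma. ∎

**Proof of Theorem 1(3).** Let $\xi=\eta\cup Z$, so that $\xi\preceq\mu_\rho$. Let $X$ be the smallest set that contains $A$ and all neighbours of each of its own $\xi$-open sites. Then $X$ is finite exactly when $A\not\leftrightarrow\infty$ in $\xi$. For finite $A'$, the event $\{X=A'\}$ depends only on $\xi\cap A'$.

Let $K_\infty$ be the union of the infinite clusters of $\eta\cup Z_1$. Put $N_j=|X\cap B_j(K_\infty)|$, and for $t\geq1$ put
$$\mathcal E_t=\big\{X\text{ is finite},\ N_{M+1}\ge t/|B_{M+1}|\big\}.$$

To bound $\mathbb P(\mathcal E_t)$ from above, condition on $(\eta,Z_1)$ and explore $X$, revealing $Z_2$ one site at a time. For $j\ge1$, each site of $X\cap B_j(K_\infty)\cap Z_2$ is equal or adjacent to a site of $X\cap B_{j-1}(K_\infty)$. Apply Chernoff's bound to the first $\lceil u\rceil$ explored sites of $B_j(K_\infty)$. This gives
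$$\mathbb P\Big(N_j\ge u,\ N_{j-1}<\frac{\delta_1u}{2|B_1|}\Big)\le e^{-\delta_1u/8}.$$
If $X$ is finite, then $N_0=0$. Using the last bound for $j=M+1,\dots,1$, we find
$$\mathbb P(\mathcal E_t)\le(M+1)e^{-2c_1t},$$
where $c_1>0$ depends only on $G$, $M$ and $\delta_1$.

Now choose $\varepsilon$ with $1-\varepsilon=e^{-c_1}$, and put $t=\lfloor c_\varepsilon\Phi(A)\rfloor$. We may assume that $t\ge1$. Every finite $A'\supset A$ satisfies $\Phi(A')\ge\Phi(A)$ and $\{X=A'\}\cap T(A',t)\subset\mathcal E_t$. By independence and Lemma 6,
$$\mathbb P(\mathcal E_t)\ge\sum_{A'}\mathbb P(X=A')\,\mathbb P(T(A',t))\ge e^{-c_1t}\,\mathbb P(X\text{ is finite}).$$
Hence $\mu_\rho(A\not\leftrightarrow\infty)\le(M+1)e^{-c_1t}$. ∎

## 6. The lattice $\mathbb Z^d$

Disjoint parallel rays show that $\Phi(\Lambda_n)\ge(2n+1)^{d-1}$. Theorem 1(3) therefore gives
$$\mu_\rho(\Lambda_n\not\leftrightarrow\infty)\le Ce^{-cn^{d-1}}\qquad(\rho>\rho_c).\tag{7}$$
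The event that a cluster is large and finite is not monotone, so it needs a further argument.

### 6.1 Local uniqueness

Let $\mathcal U_n$ be the event that all of the following hold:

- (a) $D(y)\subset y+\Lambda_n$ for all $y\in\Lambda_{5n}$;
- (b) an open path in $\Lambda_{2n}$ joins $\Lambda_n$ to $\partial\Lambda_{2n}$;
- (c) any two open paths in $\Lambda_{3n}$ of diameter at least $n$ are connected in $\sigma\cap\Lambda_{5n}$.

This event depends only on $\omega$ in $\Lambda_{6n}$. For (a), stop a chain from $y$ when it first leaves $y+\Lambda_n$. On (a), the spins in $\Lambda_{5n}$ are determined by the same data.

**Proposition 7.** *If $d\ge3$ and $\rho>\rho_c$, then $\mathbb P(\mathcal U_n)\to1$.*

*Proof.* **Step 0: setting aside some frozen sites.** Fix $\rho_0\in(\rho_c,\rho)$. By Proposition 4 and monotonicity in the density, we can choose $\delta$ with $\mu_{\rho_0}\preceq\sigma_\rho^-$. Let $\nu$ be the law of $\omega_x$, let $\mathbf 1_\oplus$ be the point mass at $\oplus$, and put
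$$\varepsilon'=\delta\rho e^{-\tau},\qquad\nu'=\frac{\nu-\varepsilon'\mathbf 1_\oplus}{1-\varepsilon'}.$$
Then $(1-\delta)\nu\le\nu'\le2\nu$. We construct $\omega$ from an i.i.d. field $\omega'$ with marginal $\nu'$ by freezing $\zeta_1\cup\zeta_2$ to $\oplus$. Here $\zeta_1,\zeta_2$ are independent Bernoulli($\varepsilon$) sets, with $(1-\varepsilon)^2=1-\varepsilon'$. Note that $\varepsilon\le\frac12$.

Since $\nu'\ge(1-\delta)\nu$, a $\nu'$-field can be obtained from a $\nu$-field by changing the data on an independent Bernoulli($\delta$) set. By Lemma 3, $\sigma'=\sigma(\omega')$ therefore dominates $\sigma_\rho^-$, and hence $\mu_{\rho_0}$. Also $\sigma\supset\sigma'\cup\zeta_1\cup\zeta_2$.

Let $U$ be the union of the infinite clusters of $\sigma'$, and let $D'(y)$ be the dependence sets of $\omega'$. Put
$$\ell=\big\lceil\log n/\sqrt{\log\log n}\,\big\rceil,\qquad w=\lfloor n^{1/3}\rfloor.$$
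Then $e^{C\ell}=n^{o(1)}$ for every $C$, while $\ell\log\ell/\log n\to\infty$. Use (1) with $2\tau$ in place of $\tau$, and (7) at $\rho_0$ with $d-1\ge2$. With probability tending to one,
$$D'(y)\subset y+\Lambda_\ell\quad\text{and}\quad U\cap(y+\Lambda_\ell)\ne\emptyset\qquad\text{for all }y\in\Lambda_{5n}.\tag{8}$$
Fix such an $\omega'$, with $n$ large. Then (a) and (b) hold, and it remains to prove (c).

**Step 1: with high probability, all sites of $U\cap\Lambda_{4n}$ are connected in $(\sigma'\cup\zeta_1)\cap\Lambda_{5n}$.** For $0\le j\le w$, let
$$V_j=\Lambda_{5n-jw},\qquad\xi_j=(\sigma'\cap V_0)\cup\big(\zeta_1\cap(V_0\setminus V_j)\big).$$
Let $\mathcal K_j$ be the family of clusters of $\xi_j$ that meet $U\cap V_j$. Condition on $\xi_j$, and call a member of $\mathcal K_j$ *deep* if it meets $U\cap V_{j+1}$. Every member of $\mathcal K_{j+1}$ contains a deep cluster. If there is only one deep cluster, then $|\mathcal K_{j+1}|=1$.

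Otherwise fix a deep cluster $K$. Choose at least $w/(4\ell)$ radii $m$ whose shells $\partial\Lambda_m+\Lambda_\ell$ are disjoint and lie in $V_j\setminus V_{j+1}$. Every deep cluster meets $U\cap\partial\Lambda_m$, as one sees by following an infinite $\sigma'$-open path.

For $x\in\partial\Lambda_m$, choose $u(x)\in U\cap(x+\Lambda_\ell)$, with $u(x)=x$ if $x\in U$. Since $\partial\Lambda_m$ is connected, it contains neighbours $x,x'$ with $u(x)\in K$ and $u(x')\notin K$. So each shell contains a path of at most $2d\ell+2$ sites from $K$ to another member of $\mathcal K_j$. The probability that none of these paths lies in $\zeta_1$ is at most
$$(1-\varepsilon^{2d\ell+2})^{w/(4\ell)}\le\exp(-n^{1/3-o(1)}).$$
Take a union bound over $K$ and $j$. With high probability, $|\mathcal K_{j+1}|\le\max(1,|\mathcal K_j|/2)$ for all $j<w$. Since $2^w>|V_0|$ and $V_w\supset\Lambda_{4n}$, Step 1 follows.

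**Step 2: long paths are connected to $U$.** Fix $\zeta_1$ as well, and write $\zeta=\zeta_2$. Now $\sigma$ is an increasing function of $\zeta$ and contains $U\cup\zeta$. For $y\in\Lambda_{5n}$, the spin $\sigma_y$ depends only on $\zeta\cap(y+\Lambda_\ell)$.

Fix $x\in\Lambda_{3n}$. For $0\le j\le w$, let $X_j=x+\Lambda_{2jw}$, and let $\mathcal C_j$ be the cluster of $x$ in $\sigma\cap X_j$. Let $F_j$ be the event that $\mathcal C_j$ meets $x+\partial\Lambda_{2jw}$ but not $U$. These events decrease in $j$. We claim that
$$\mathbb P(F_{j+1})\le\big(1-\tfrac14e^{-C\ell}\big)\mathbb P(F_j).\tag{9}$$

Condition on $\zeta$ in $X_j+\Lambda_\ell$. This determines $F_j$. Suppose that $F_j$ holds, so that in particular $x$ is open. Put $\Sigma=x+\partial\Lambda_{(2j+1)w}$ and
$$\mathcal A=\{\mathcal C_{j+1}\text{ meets }U\},\qquad\mathcal B=\{\mathcal C_{j+1}\text{ meets }U\cup\Sigma\}.$$
Both are increasing events of $\zeta$ on $O=(X_{j+1}+\Lambda_\ell)\setminus(X_j+\Lambda_\ell)$, and $F_{j+1}\subset\mathcal B\setminus\mathcal A$.

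Define weights $\varphi(y)=\exp(-\operatorname{dist}_\infty(y,\Sigma)/\ell)$. For $s\in[0,1]$, let $P_s$ be the product law under which $y\in O$ belongs to $\zeta$ with probability
$$\varepsilon\big(1-\tfrac12(1-s)\varphi(y)\big)\in[\varepsilon/2,\varepsilon].$$
The true conditional law is $P_1$.

A $P_1$-sample is obtained from a $P_0$-sample by adding each site $y$ independently, with probability at least $\varepsilon\varphi(y)/2$. By (8), each site of $\Sigma$ is joined to $U$ by a path of at most $d\ell+1$ sites on which $\varphi\ge e^{-1}$. Hence
$$P_0(\mathcal B)\le e^{C\ell}P_1(\mathcal A).\tag{10}$$

Next let $\operatorname{dist}_\infty(y,\Sigma)\le w/2$, so that $y+\Lambda_{\ell+1}\subset O\cap X_{j+1}$. For each $z\in y+\Lambda_{\ell+1}$, fix a path $\gamma_z$ inside this box from $z$ to $U$, with at most $h=2d(\ell+1)+1$ sites.

Suppose that $y\notin\zeta$ and that $y$ is pivotal for $\mathcal B$. Then $\mathcal A$ fails. Adding $y$ to $\zeta$ enlarges $\mathcal C_{j+1}$, and changes $\sigma\cap X_{j+1}$ only in $y+\Lambda_\ell$. So $\mathcal C_{j+1}$ already contains some $z\in y+\Lambda_{\ell+1}$, and $\mathcal A$ holds for $\zeta\cup\gamma_z$. Adding the sites of $\gamma_z$ in order, we find an initial segment $\gamma'$ whose next site $y'$ is pivotal for $\mathcal A$ in $\zeta\cup\gamma'$.

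For fixed $z$ and $\gamma'$, this last event has probability at most $(2/\varepsilon)^hP_s(y'\text{ is pivotal for }\mathcal A)$. There are at most $h|\Lambda_{\ell+1}|$ pairs $(z,\gamma')$. Also $y\notin\zeta$ with probability at least $\frac12$, independently of the pivotality of $y$. Therefore
$$P_s(y\text{ is pivotal for }\mathcal B)\le e^{C\ell}\sum_{y'\in y+\Lambda_{\ell+1}}P_s(y'\text{ is pivotal for }\mathcal A).$$
In this sum $\varphi(y)\le e^2\varphi(y')$. The sites $y\in O$ with $\operatorname{dist}_\infty(y,\Sigma)>w/2$ have total weight at most $|\Lambda_n|e^{-w/(2\ell)}\le\frac14$.

For an increasing event $\mathcal E$, Russo's formula reads
$$\frac d{ds}P_s(\mathcal E)=\frac\varepsilon2\sum_{y\in O}\varphi(y)P_s(y\text{ is pivotal for }\mathcal E).$$
After enlarging $C$, we thus have $\frac d{ds}P_s(\mathcal B)\le e^{C\ell}\frac d{ds}P_s(\mathcal A)+\frac14$. Integrating, using (10) and enlarging $C$ again,
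$$P_1(\mathcal B)\le e^{C\ell}P_1(\mathcal A)+\tfrac14.$$
So either $P_1(\mathcal A)\ge\frac14e^{-C\ell}$ or $P_1(\mathcal B)\le\frac12$. In both cases $P_1(\mathcal B\setminus\mathcal A)\le1-\frac14e^{-C\ell}$, which proves (9).

It follows that $\mathbb P(F_w)\le\exp(-n^{1/3-o(1)})$. Take a union bound over $x$, and note that $4w^2<n$. With high probability, every open path in $\Lambda_{3n}$ of diameter at least $n$ is connected to $U$ inside $\Lambda_{4n}$. Together with Step 1, this gives (c). ∎

### 6.2 Proof of Theorem 2

**Annulus crossings.** The subcritical upper bound follows from Theorem 1(1) and a union bound over $\Lambda_n$. The supercritical upper bound follows from (7).

**A geometric observation.** Let $H\ni0$ be finite and connected, and let $k=|\partial_eH|$. Every line in a fixed coordinate direction that meets $H$ also meets $\partial_eH$. With the Loomis–Whitney inequality, this gives
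$$k\ge\max\big(\operatorname{diam}H+1,\ |H|^{(d-1)/d}\big).$$
In particular, $\partial_eH\subset\Lambda_k$.

Let $\mathfrak B$ be a stationary random set whose $*$-clusters have exponentially decaying volume tails. By (B) and a union bound,
$$\mathbb P\Big(\exists\text{ such an }H\text{ with }\partial_eH\subset\mathfrak B\text{ and }\max\big(\operatorname{diam}H,|H|^{(d-1)/d}\big)\ge u\Big)\le Ce^{-cu}.\tag{11}$$

**Finite clusters for $d=2$.** The closed sites evolve by the attractive rule $1-p_x(1-\sigma)$, from initial density $1-\rho$. Regard this system on the transitive graph of $*$-neighbours.

The measure $\mu_\rho$ is a symmetric factor of an i.i.d. field and satisfies (H), so (GKR) applies. The closed sites therefore do not $*$-percolate for any $\rho>\rho_c$. Thus their critical density is at least $1-\rho_c$. By Theorem 1(1), their $*$-clusters have exponential volume tails for every $\rho>\rho_c$.

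Apply (11) with $H=\mathcal C$ and $\mathfrak B$ the set of closed sites. This gives both upper bounds for finite clusters. By monotonicity of $\mathfrak B$, the constants are locally uniform in $\rho\in(\rho_c,1]$.

**Finite clusters and slabs for $d\ge3$.** Fix a large $N$. Call $z\in\mathbb Z^d$ *good* if the translate of $\mathcal U_N$ by $Nz$ holds. Let $\mathfrak B$ be the set of sites that are equal or adjacent to a site that is not good.

The set $\mathfrak B$ is finitely dependent, with a range independent of $N$. By Proposition 7, its density tends to zero as $N\to\infty$. For large $N$, the usual count of $*$-connected sets shows that its $*$-clusters have exponential volume tails. The same Peierls count shows that the good sites percolate in $\mathbb Z^2\times\{0\}^{d-2}$. Since $\mathbb P(\mathcal U_N)$ is a polynomial in $\rho$, these conclusions hold uniformly in a neighbourhood of $\rho$.

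For good $z$, let $K_z$ be the cluster of $\sigma\cap(Nz+\Lambda_{5N})$ that contains the paths in (c). If $z$ and $z'$ are good neighbours, the path given by (b) for $z'$ lies in both $K_z$ and $K_{z'}$. Hence $\sigma$ percolates in $\mathbb Z^2\times[-5N,5N]^{d-2}$.

Suppose that $\mathcal C$ is finite and has diameter greater than $4N$. The set
$$H_0=\{z:\mathcal C\text{ meets }Nz+\Lambda_N\}$$
is connected and contains $0$. Every good $z\in H_0$ satisfies $K_z\subset\mathcal C$. Let $H$ be the component of $0$ in the finite set $H_0\cup\{z\text{ good}:K_z\subset\mathcal C\}$.

A good neighbour of a good site of $H$ lies in $H$. Hence $\partial_eH\subset\mathfrak B$. Also $\mathcal C\subset NH+\Lambda_N$. Now (11) gives both upper bounds, again locally uniformly in $\rho\in(\rho_c,1]$.

**Continuity.** The event $\{|\mathcal C|\ge n\}$ depends on finitely many spins. By (1), its probability $f_n(\rho)$ is a uniform limit of polynomials in $\rho$. We have just shown that $f_n\to\theta$ locally uniformly on $(\rho_c,1]$. So $\theta$ is continuous there, and it vanishes on $[0,\rho_c)$.

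**Lower bounds.** For $\rho\in(0,1)$, prescribing the values $\oplus$ or $\ominus$ at $k$ sites has probability at least $e^{-Ck}$. The first three lower bounds follow by freezing, respectively:

- a crossing segment to $\oplus$;
- the sphere $\partial\Lambda_n$ to $\ominus$;
- a segment of length $n$ from $0$ to $\oplus$, and its outer neighbours to $\ominus$.

For the last bound, freeze the shell $\Lambda_{m+R}\setminus\Lambda_m$ and a segment from $0$ to this shell to $\oplus$. Freeze $\partial\Lambda_{m+R+1}$ to $\ominus$. This has probability at least $e^{-Cm^{d-1}}$, and it makes $\mathcal C$ finite.

The shell shields $\Lambda_m$ from the outside. By Lemma 3, $\mathcal C$ then contains every site of $\Lambda_m$ that was in an infinite cluster before the freezing. With probability at least $\theta(\rho)/2$, there are at least $\theta(\rho)|\Lambda_m|/2$ such sites. Taking $m$ to be a large multiple of $n^{1/d}$ completes the proof. ∎
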